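\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ul}{\underline}
\newenvironment{proof}{\noindent{\bf Proof.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{A Short Proof of the Hardy-Hodge Decomposition of Vector Fields in $\R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Baratchart, Dang and Qian that
$L^p(\R^n,\R^{n+1})$, $1<p<\infty$, splits into two Hardy spaces of harmonic
gradients and the space of tangent divergence free fields. A single identity
for Poisson integrals shows that the three summands are the eigenspaces of a
symmetric operator $S$ with $S^3=S$. Neither Clifford analysis nor the theory
of singular integrals is used.
\end{abstract}

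\section{Introduction}

By a theorem of M.~Riesz, each complex valued $f\in L^p(\R)$, $1<p<\infty$,
can be written in exactly one way as $f=f^++f^-$, with $f^\pm$ in the
holomorphic Hardy spaces of the upper and lower half planes. These spaces are
the eigenspaces of an involution, namely $i$ times the Hilbert transformation.
For an $\R^{n+1}$-valued field on $\R^n$, the corresponding statement is the
Hardy-Hodge decomposition
\[
f=f^++f^-+f^0,
\]
where $f^\pm$ extend as harmonic gradients to the two sides of $\R^n$, while
$f^0$ is tangent and divergence free. Baratchart, Hardin, Lima, Saff and Weiss
\cite{BHLSW} obtained it for $n=2$ by means of Riesz transforms. Baratchart,
Dang and Qian \cite{BDQ} proved it in higher dimension, using the Cauchy and
Plemelj formulas of Clifford analysis. A version on Lipschitz surfaces, based
on layer potentials, is in \cite{BGK}.

The shortest earlier route that we know of is to write down the three
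components in terms of the Riesz transforms $R=(R_1,\dots,R_n)$, as in
\cite{BHLSW}. It rests on three results: the $L^p$-boundedness of $R$; the
Stein-Weiss description of Hardy traces as the fields $(u,\pm Ru)$, see
\cite[Ch.~VII]{St}, \cite[Lemma~2.1]{BDQ} and \cite{DMQ}; and the description
of divergence free $L^p$ fields by the equation $\sum R_jf_j=0$. We assume
none of them. The last two are replaced by the single identity
\begin{equation}\label{key}
\partial_t(P_t*Sf)=A(P_t*f),\qquad
A=\begin{pmatrix}0&-\dv_x\\ \nabla_x&0\end{pmatrix},
\end{equation}
where $P_t$ is the Poisson kernel and $S$ is a symmetric operator with
$S^3=S$. It shows that the three summands are the eigenspaces of $S$ for $1$,
$-1$ and $0$, so that existence, uniqueness and orthogonality become linear
algebra. The $L^p$ bound on $S$ comes from completing one square. The only
results quoted are Plancherel's theorem and the basic properties of Poisson
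integrals of scalar functions.

Two ideas are borrowed. The operator $A$, and the use of its sign to split
$L^2$, are the constant coefficient case of the first order method of Auscher,
Axelsson and McIntosh \cite{AAM}; see \cite{AS} for its $L^p$ theory and
\cite[Ch.~III, Sec.~2]{St} for the classical multiplier computation behind
\eqref{key}. The plan of the $L^p$ estimate, which is to dominate a product of
two gradients by the Laplacian of a Bellman function, is that of
Dragi\v{c}evi\'c and Volberg \cite{DV}, and has its roots in P.~Stein's proof
of the Riesz theorem \cite{PS}. The usual Bellman function, due to Nazarov and
Treil \cite{NT}, is defined piecewise and has to be mollified, see {\it e.g.}
\cite{W}. We modify it by using one positive harmonic majorant as a weight,
which removes both the cases and the mollification. The resulting bound is not
new, and better constants are known for Riesz transforms \cite{BW}.

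Section~\ref{prelim} introduces $S$ and proves that it is bounded.
Section~\ref{sHH} contains the proof of the decomposition, and
Section~\ref{var} translates it into the Clifford statements of \cite{BDQ}.
In Section~\ref{pot} we recover the application to vanishing potentials.

\section{Preliminaries}\label{prelim}

Throughout, $n\geq1$, $1<p<\infty$ and $1/p+1/q=1$. Points of $\R^{n+1}$ are
written $(t,x)$ with $x\in\R^n$, and $\R^{n+1}_\pm=\{\pm t>0\}$. We put
$\partial_0=\partial_t$, and $\nabla$, $\Delta$ without subscript act in all
$n+1$ variables. A field $f=(f_0,\ul f)$ has normal component $f_0$ and tangent
component $\ul f=(f_1,\dots,f_n)$. Vectors and matrices carry the Euclidean
norm of their entries, and $\langle f,g\rangle=\int_{\R^n}f\cdot g\,dx$.

Let $P_t(x)=c_nt\,(t^2+|x|^2)^{-(n+1)/2}$, $t>0$, be the Poisson kernel. It has
integral $1$, and its Fourier transform is $e^{-t|\xi|}$, in the normalization
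for which $\partial_j$ has multiplier $i\xi_j$. We use the following standard
facts componentwise \cite[Ch.~II, Thms.~2.1, 2.5, 3.16]{SW}.
\begin{itemize}
\item[(P1)] If $f\in L^p(\R^n)$, its Poisson integral $F(t,\cdot)=P_t*f$ is
harmonic in $\R^{n+1}_+$, satisfies $\|F(t,\cdot)\|_p\leq\|f\|_p$, and tends to
$f$ as $t\to0$, both in $L^p$ and nontangentially a.e.
\item[(P2)] Every harmonic function $F$ in $\R^{n+1}_+$ with
$\sup_{t>0}\|F(t,\cdot)\|_p<\infty$ is the Poisson integral of some
$f\in L^p(\R^n)$.
\end{itemize}
Differentiating the kernel in $(t,x)$, and then applying H\"older's
inequality, we also get
\begin{equation}\label{der}
|\partial^\alpha P_t|\leq Ct^{-|\alpha|}P_t,\qquad
|\partial^\alpha(P_t*f)|\leq Ct^{-|\alpha|-n/p}\|f\|_p .
\end{equation}
In particular, a Poisson integral and its derivatives tend to $0$ as
$t\to\infty$.

A smooth field $E$ on $\R^{n+1}_\pm$ is a \emph{harmonic gradient}, that is,
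the gradient of a harmonic function, if and only if
\begin{equation}\label{CR}
\partial_tE_0=-\dv_x\ul E,\qquad \partial_t\ul E=\nabla_xE_0,\qquad
\partial_jE_k=\partial_kE_j\quad(1\leq j,k\leq n).
\end{equation}
The first two equations say that $\partial_tE=AE$. The Hardy space $H^p_\pm$
consists of the harmonic gradients on $\R^{n+1}_\pm$ such that
$\sup_{\pm t>0}\|E(t,\cdot)\|_p<\infty$. By (P1) and (P2), such a field has a
nontangential limit $f\in L^p$, it is given by $E(t,\cdot)=P_{|t|}*f$, and the
supremum equals $\|f\|_p$. We identify $E$ with $f$. Thus, for
$f\in L^p(\R^n,\R^{n+1})$,
\begin{equation}\label{hardy}
f\in H^p_\pm\iff P_{|t|}*f\ \text{ satisfies \eqref{CR} on }\R^{n+1}_\pm.
\end{equation}
We let $D^p$ be the space of those $f\in L^p(\R^n,\R^{n+1})$ for which $f_0=0$
and $\dv\ul f=0$ in the sense of distributions.

Define $S$ on $L^2(\R^n,\R^{n+1})$ by the matrix multiplier
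\[
s(\xi)=\begin{pmatrix}0&i\theta^T\\ -i\theta&0\end{pmatrix},\quad
\theta=\frac{\xi}{|\xi|},\qquad\text{so that}\quad
s^2=\begin{pmatrix}1&0\\ 0&\theta\theta^T\end{pmatrix},\quad s^3=s.
\]
Since $s(-\xi)=\overline{s(\xi)}$ and $s$ is Hermitian, $S$ preserves real
fields and is symmetric. Identity \eqref{key} holds for $f\in L^2$, because
both sides have multiplier $-|\xi|e^{-t|\xi|}s(\xi)$. The next lemma carries
these facts over to $L^p$. As $Sf=(-\sum R_jf_j,\,Rf_0)$, a reader who takes
the boundedness of Riesz transforms for granted, as is done in \cite{BDQ},
needs only the last paragraph of its proof.

\begin{lemma}\label{bound}
The operator $S$ extends from $L^2\cap L^p$ to an operator on
$L^p(\R^n,\R^{n+1})$ of norm at most $32\max(p,q)$. The extension satisfies
$S^3=S$ and \eqref{key}, and $\langle Sf,g\rangle=\langle f,Sg\rangle$ for
$f\in L^p$, $g\in L^q$.
\end{lemma}

\begin{proof}
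Let $f\in L^2\cap L^p$ and $g\in L^2\cap L^q$ with $\|f\|_p=\|g\|_q=1$. We claim
that $\langle Sf,g\rangle\leq32\max(p,q)$. By symmetry we may assume
$p\leq2\leq q$. Put $w=\max(|f|,|g|^{q-1})$, so that $\|w\|_p^p\leq2$, and let
$F,G,W$ be the Poisson integrals of $f,g,w$. Then $W>0$ and, by Jensen's
inequality,
\begin{equation}\label{maj}
|F|\leq P_t*|f|\leq W,\qquad
|G|\leq P_t*|g|\leq P_t*(w^{p-1})\leq W^{p-1}.
\end{equation}
Set
\[
B=W^{p-2}|F|^2+W^{2-p}|G|^2+8(q-1)W^p,\qquad b(t)=\int_{\R^n}B(t,x)\,dx.
\]
Each of the first two terms of $B$ is at most $W^p$ by \eqref{maj}, whence
$0\leq b\leq16q$. Each has the form $W^a|V|^2$ with $V$ harmonic and
$|a|\leq1$, and completing the square gives
\begin{align*}
\Delta(W^a|V|^2)&=W^a|\nabla V|^2
+W^a\sum_{j=0}^n\Bigl|\partial_jV+2a\frac{\partial_jW}{W}V\Bigr|^2
-(3a^2+a)W^a|V|^2\frac{|\nabla W|^2}{W^2}\\
&\geq W^a|\nabla V|^2-4W^{p-2}|\nabla W|^2.
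\end{align*}
Since $(q-1)\Delta(W^p)=pW^{p-2}|\nabla W|^2$, the third term of $B$ absorbs
both errors:
\begin{equation}\label{sub}
\Delta B\geq W^{p-2}|\nabla F|^2+W^{2-p}|\nabla G|^2\geq2|\nabla F||\nabla G|.
\end{equation}
By \eqref{der} and \eqref{maj}, the derivatives of $B$ of order $k$ are
$O(t^{-k}W^p)$. As $P_t\leq2P_\tau$ for $\tau\leq t\leq2\tau$, they have an
integrable majorant in $x$, locally uniformly in $t$. So we may differentiate
$b$ under the integral sign, and $\int\partial_j^2B\,dx=0$ for $j\geq1$. Hence
$b''=\int\Delta B\,dx$.

Now let $m(t)=\langle P_t*Sf,P_t*g\rangle$. By Plancherel's theorem, $m$ is
smooth and bounded, tends to $0$ at infinity, and satisfies
\[
m''=4\int_{\R^n}\bigl(\partial_t\ul F\cdot\nabla_xG_0
+\nabla_xF_0\cdot\partial_t\ul G\bigr)\,dx .
\]
The Cauchy-Schwarz inequality and \eqref{sub} yield
$m''\leq4\int|\nabla F||\nabla G|\,dx\leq2b''$. Thus $2b-m$ is convex and
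bounded on $(0,\infty)$, hence nonincreasing, and its limit at infinity is
nonnegative. Therefore $m\leq2b\leq32q$, and the claim follows as $t\to0$.

By duality, $S$ maps $L^2\cap L^p$ into itself with the stated bound, so it
extends to $L^p$. Symmetry and $S^3=S$ persist by density. So does \eqref{key},
because by \eqref{der} both sides, evaluated at a fixed point $(t,x)$, depend
continuously on $f\in L^p$.
\end{proof}

\section{Hardy-Hodge Decomposition of Vector Fields in $L^p(\R^n)$}\label{sHH}

\begin{theorem}\label{main}
Let $1<p<\infty$. Every $f\in L^p(\R^n,\R^{n+1})$ has a unique decomposition
$f=f^++f^-+f^0$ with $f^\pm\in H^p_\pm$ and $f^0\in D^p$. The direct sum
\[
L^p(\R^n,\R^{n+1})=H^p_+\oplus H^p_-\oplus D^p
\]
is topological. For $p=2$ it is orthogonal, so that
\[
\|f\|_2^2=\|f^+\|_2^2+\|f^-\|_2^2+\|f^0\|_2^2.
\]
\end{theorem}

\begin{proof}
We first show that
\begin{equation}\label{eig}
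D^p=\ker S,\qquad H^p_\pm=\ker(S\mp I).
\end{equation}
Let $f\in L^p$ have Poisson integral $F$, and let $\lambda\in\{0,1,-1\}$. By
\eqref{key},
\[
\partial_t\bigl(P_t*(Sf-\lambda f)\bigr)=AF-\lambda\,\partial_tF.
\]
A Poisson integral which does not depend on $t$ is zero by \eqref{der}, and
then so is its boundary function. Hence
\begin{equation}\label{equiv}
Sf=\lambda f\iff AF=\lambda\,\partial_tF.
\end{equation}

For $\lambda=0$, the right-hand condition reads $\nabla_xF_0=0$ and
$\dv_x\ul F=0$. Since $L^p$ contains no nonzero constant, it means that
$P_t*f\in D^p$ for all $t>0$. This implies $f\in D^p$ on letting $t\to0$. The
converse holds because $P_t*f$ is an average of translates of $f$, and $D^p$ is
a closed, translation invariant subspace.

For $\lambda=\pm1$, the condition says that $E(t,\cdot)=P_{|t|}*f$ satisfies
$\partial_tE=AE$ on $\R^{n+1}_\pm$. These are the first two equations of
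\eqref{CR}. They imply the third, because $\partial_jE_k-\partial_kE_j$ then has
$t$-derivative $\partial_j\partial_kE_0-\partial_k\partial_jE_0=0$, and tends to
$0$ as $|t|\to\infty$. In view of \eqref{hardy}, this proves \eqref{eig}.

Now, if $f=f^++f^-+f^0$ is a decomposition of the required kind, \eqref{eig}
gives $Sf=f^+-f^-$ and $S^2f=f^++f^-$. Necessarily then
\begin{equation}\label{proj}
f^\pm=\tfrac12(S^2f\pm Sf),\qquad f^0=f-S^2f.
\end{equation}
Conversely, for any $f$, the fields \eqref{proj} add up to $f$, depend
continuously on $f$, and satisfy $Sf^\pm=\pm f^\pm$ and $Sf^0=0$ because
$S^3=S$. Finally, when $p=2$, distinct eigenspaces of the symmetric operator
$S$ are orthogonal.
\end{proof}

\noindent{\bf Remark.} By symmetry of $S$, each summand of $L^p$ annihilates
the two summands of $L^q$ that belong to the other eigenvalues. Also, by
Lemma~\ref{bound}, the projections \eqref{proj} have bounds independent of $n$.

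\section{Variations}\label{var}

In \cite{BDQ} the theorem is stated in three forms. Theorem~4.2 there is
Theorem~\ref{main} with the normal coordinate written last. The other two use
Clifford generators, subject to
${\bf e}_j{\bf e}_k+{\bf e}_k{\bf e}_j=-2\delta_{jk}$. A para-vector valued
function $g=g_0+\sum_{j=1}^ng_j{\bf e}_j$ is called monogenic if $Dg=0$, where
$D=\partial_0+\sum_{j=1}^n{\bf e}_j\partial_j$. The para-vector Hardy spaces
consist of such functions on $\R^{n+1}_\pm$ with
$\sup_{\pm t>0}\|g(t,\cdot)\|_p<\infty$.

\begin{theorem}[{\cite[Thm.~3.1]{BDQ}}]
Theorem~\ref{main} holds for para-vector valued functions, with real or complex
coefficients, when $H^p_\pm$ are replaced by the para-vector Hardy spaces.
\end{theorem}

\begin{proof}
Expanding the product, we find
\[
Dg=(\partial_0g_0-\dv_x\ul g)+\sum_{j=1}^n(\partial_0g_j+\partial_jg_0){\bf e}_j
+\sum_{1\leq j<k\leq n}(\partial_jg_k-\partial_kg_j){\bf e}_j{\bf e}_k.
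\]
So $Dg=0$ exactly when $(g_0,-\ul g)$ satisfies \eqref{CR}. The map
$g\mapsto(g_0,-\ul g)$ preserves pointwise norms and the space $D^p$, and
therefore transports Theorem~\ref{main} to the present setting. For complex
coefficients, treat real and imaginary parts separately: the defining equations
have real coefficients, and squared $L^2$ norms add up.
\end{proof}

Likewise, a vector valued function $\sum_{j=1}^{n+1}g_j{\bf e}_j$ is annihilated
by $\sum_{j=1}^{n+1}{\bf e}_j\partial_j$ exactly when its divergence and curl
vanish, that is, when it is a harmonic gradient. The homogeneous form
\cite[Thm.~4.1]{BDQ} is thus Theorem~\ref{main} with $t$ renamed $x_{n+1}$.

\section{Vanishing potentials in divergence form}\label{pot}

For $f\in L^p(\R^n,\R^{n+1})$ and $z\in\R^{n+1}_+\cup\R^{n+1}_-$, the potential
in divergence form generated by $f$ is, up to a constant factor,
\[
U_f(z)=\int_{\R^n}f(y)\cdot k_z(0,y)\,dy,\qquad
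k_z(\zeta)=\frac{z-\zeta}{|z-\zeta|^{n+1}}.
\]
In terms of harmonic gradients, the description of silent sources in
\cite{BHLSW} and \cite[Sec.~5]{BDQ} takes the following form.

\begin{theorem}
The potential $U_f$ vanishes on $\R^{n+1}_\pm$ if and only if
$f\in H^p_\pm\oplus D^p$. It vanishes on both half spaces if and only if
$f\in D^p$.
\end{theorem}

\begin{proof}
Since $S$ exchanges normal and tangent fields, any $h$ with $Sh=-h$ satisfies
$h=(I-S)(h_0,0)$. Let $z=(t,x)$ with $t>0$. Then $k_z$ is a harmonic gradient on
$\R^{n+1}_-$ of modulus $|z-\zeta|^{-n}$, so its trace $k$ lies in $H^q_-$, and
$k_0(y)=P_t(x-y)/c_n$. By the remark in Section~\ref{sHH},
\[
U_f(z)=\langle f^-,k\rangle=\langle(I-S)f^-,(k_0,0)\rangle
=\frac{2}{c_n}\,(P_t*f^-_0)(x).
\]
This vanishes for all such $z$ if and only if $f^-_0=0$, that is, $f^-=0$. The
lower half space is treated by reversing the signs, and the last assertion
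follows by combining the two cases.
\end{proof}

\end{document}
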